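\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{A short proof of the band structure for prequantum transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
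We give a short, self-contained proof of the theorem of Faure and Tsujii on the
prequantum transfer operator of a symplectic Anosov diffeomorphism. In the $N$-th
Fourier mode, for large $N$, the resonances lie near explicit annuli, the resolvent
is uniformly bounded in every gap, and an isolated external band obeys the Weyl law.
To a sequence of quasi-modes we attach a seminorm on Schwartz functions on the unstable
bundle. Taylor's formula shows that this seminorm vanishes in a gap. The same seminorm
shows that the external band has as many resonances as an explicit Gaussian kernel has
large eigenvalues, which gives the Weyl law with remainder $O(N^{d-1})$.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $f$ be a symplectic Anosov diffeomorphism of a closed manifold $M$, lifted to a
prequantum circle bundle. The transfer operator of the lift splits into Fourier modes
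$\hat F_N$. Faure and Tsujii \cite{FT1} proved that the resonances of $\hat F_N$ form
bands when $N$ is large, extending the case of the linear cat map \cite{Fa}. This paper
gives a simpler proof of their theorem, in every dimension and for all the gaps.

\paragraph{Motivations of the study}
The proof in \cite[Sections 4--7]{FT1} constructs an approximate spectral projector for
each band. It starts from the Taylor projectors of a linear model, which are singular
operators. These are glued over charts whose size depends on the H\"older exponent of the
hyperbolic splitting. Their commutators with cutoffs and nonlinear maps are then estimated
on three families of anisotropic spaces, in operator norm and in trace norm. The later
treatment of contact Anosov flows \cite{FT2} also rests on quantized Taylor projectors.

Dyatlov \cite{Dy} showed that gaps can be obtained without projectors, by an argument by
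contradiction with semiclassical measures. Ceki\'c and Guillarmou \cite{CG} used this to give
a short proof for the first band of contact Anosov flows in dimension three. Both papers
treat a one-dimensional unstable direction transverse to the trapped set. They lose a power
of the frequency in the resolvent bound and do not give a Weyl law.

\paragraph{Semiclassical approach}
We also argue by contradiction, as in \cite{Dy,CG}, but we observe the quasi-modes at
the scale $N^{-1/2}$. The limit object is a seminorm on test functions. It plays the
role of an operator-valued two-microlocal measure \cite{FK}. The Taylor expansion is
applied only in the limit, so no singular operator is quantized or glued. One
weight suffices, the dynamical estimates need no rate of convergence, and the splitting
is only required to be continuous.

Several ingredients are borrowed, and we reprove them in the form needed. The linear model,
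the role of Taylor's formula and the comparison of the external band with a lowest Landau
level come from \cite{Fa,FT1}, as does the use of Gaussian wave packets in the norm. The
high frequency estimate is of the type proved by Baladi and Tsujii \cite{BT}. The symbol
calculus is an elementary form of those in \cite{Ch2,FT2}. The space $\cQ_N$ of
Section~\ref{s:weyl} is the one constructed by Charles \cite{Ch1}. Our contribution is the
seminorm of Section~\ref{s:semi} and its use in Sections~\ref{s:gap} and~\ref{s:weyl}.
We quote only textbook tools: Schur's test, Rellich's theorem, non-stationary phase,
Laplace's method and Fredholm theory.

\paragraph{Structure of the paper}
Section~\ref{s:prelim} sketches the argument and sets up the charts and the linear model.
Section~\ref{s:space} constructs the Hilbert space and Section~\ref{s:semi} the seminorm.
The gaps are obtained in Section~\ref{s:gap} and the Weyl law in Section~\ref{s:weyl}.

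\subsection{Definitions}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2d$, with volume
$dx=|\omega^d|/d!$. Let $f$ be a smooth symplectic Anosov diffeomorphism. The invariant
splitting $TM=E_u\oplus E_s$ is continuous and both summands are Lagrangian. For a
suitable metric and some $\lambda>1$,
\[
A_n(x):=Df^n_x|_{E_u(x)}\quad\text{satisfies}\quad\|A_n(x)^{-1}\|\le\lambda^{-n}
\qquad(n\ge0).
\]
As in \cite{FT1}, we are given a $\mathbf U(1)$-bundle $P\to M$ with a connection of
curvature $-2\pi i\,\omega$, and an equivariant lift $\tilde f$ of $f$ that preserves the
connection. For $N\ge1$ put $\hbar=1/(2\pi N)$. The $N$-th Fourier mode $C_N^\infty(P)$ is
the space of sections of a Hermitian line bundle $L^{\otimes N}$ over $M$. Its covariant
derivative is locally $\nabla=d+\frac i\hbar\eta$ with $d\eta=\omega$. The lift $\tilde f$
acts unitarily on the fibres and preserves $\nabla$.

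\begin{defn}
For a real potential $V\in C^\infty(M)$, the \emph{prequantum transfer operator}
$F=\hat F_N$ on $C^\infty_N(P)$ is given by $(Fu)(f(x))=e^{V(f(x))}\tilde f(u(x))$.
\end{defn}

Put $V_0=\frac12\log|\det A_1|$ and $D_n=\sum_{j=1}^n(V-V_0)\circ f^j$. For $k\ge0$ the
radii of the $k$-th band are
\begin{equation}\label{radii}
r_k^-=\liminf_{n\to\infty}\,\inf_M\big(e^{D_n}\|A_n\|^{-k}\big)^{1/n},\qquad
r_k^+=\limsup_{n\to\infty}\,\sup_M\big(e^{D_n}\|A_n^{-1}\|^{k}\big)^{1/n}.
\end{equation}
Thus $0<r_k^-\le r_k^+$ and $r_{k+1}^\pm\le r_k^\pm/\lambda$. For an integer $r\ge1$ let
$\|u\|_{H^r_N}^2=\sum_{j\le r}\|(\sqrt\hbar\,\nabla)^ju\|_{L^2}^2$, and let $H_N^{-r}$ be
the dual space.

\subsection{Results on the spectrum of $\hat F_N$}

The first statement provides the spaces. Discreteness of the spectrum on spaces of
this kind is known, see \cite{BT} and the references in \cite{FT1}.

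\begin{thm}\label{t:discrete}\textbf{``Discrete spectrum''.}
There are $N_0$, $C_0$, $\lambda_1>1$ and, for $N\ge N_0$ and integers $r\ge1$, Hilbert
spaces $\cH^r_N$ of distributions, all independent of $V$, with the following properties.
The space $C_N^\infty(P)$ is dense in $\cH^r_N$, and
\begin{equation}\label{sandwich}
C_r^{-1}\|u\|_{H_N^{-r}}\le\|u\|_{\cH^r_N}\le C_r\|u\|_{H^r_N}.
\end{equation}
The operator $\hat F_N$ is bounded on $\cH_N^r$ uniformly in $N$. Its spectrum in
\[
|z|>\theta_r:=C_0\lambda_1^{-r}\max e^V
\]
consists of isolated eigenvalues of finite multiplicity, which do not depend on $r$.
They are the Ruelle--Pollicott resonances $\Res(\hat F_N)$ in this region.
\end{thm}

The next statement is the main theorem of \cite{FT1}.

\begin{thm}\label{t:band}\textbf{``Band structure''.}
Let $\varepsilon>0$ and let $r$ be large enough, depending on $\varepsilon$. There are
$C_\varepsilon$ and $N_\varepsilon$ such that the following holds for $N\ge N_\varepsilon$.
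\begin{enumerate}
\item $\Res(\hat F_N)\subset\bigcup_{k\ge0}\{r_k^--\varepsilon\le|z|\le r_k^++\varepsilon\}$.
\item If $|z|>r_0^++\varepsilon$, or if $r_k^++\varepsilon<|z|<r_{k-1}^--\varepsilon$ for
some $k\ge1$, then
\[
\|(z-\hat F_N)^{-1}\|_{\cH_N^r\to\cH_N^r}\le C_\varepsilon .
\]
\item If $r_1^+<r_0^--\varepsilon$, then, counting with multiplicity,
\[
\#\big(\Res(\hat F_N)\cap\{r_0^--\varepsilon\le|z|\le r_0^++\varepsilon\}\big)
=N^d\Vol_\omega(M)+O(N^{d-1}).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis in part 3 says that the external band is isolated and that its
$\varepsilon$-neighbourhood misses the other bands. The band theorem of \cite{FT1} has
the remainder $O(N^{d-\delta})$. The remainder $O(N^{d-1})$ is deduced there from an index
formula, which we do not need.
\end{rem}

\begin{rem}
In \cite{FT1} the band theorem is likewise stated for the spaces supplied by an existence
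theorem. Relabelling $r$ turns $\theta_r$ into the bound $\lambda^{-r}\max e^V$ given there.
Our norm is a variant of theirs, and we do not claim that the two are equivalent.
Parts 1 and 3 do not depend on this choice. By \eqref{sandwich}, part 2 also gives
an intrinsic uniform bound for $(z-\hat F_N)^{-1}:H^r_N\to H_N^{-r}$.
\end{rem}

\section{Preliminary results and sketch of the proofs}\label{s:prelim}

\subsection{Sketch of the proofs}

After magnification by $\hbar^{-1/2}$ around a point, the covariant derivatives generate a
Heisenberg group. In its representation on functions on $E_u$, the operator $F^n$ becomes
the dilation $v\mapsto e^{D_n}\,v\circ A_n^{-1}$, up to a bounded factor. Let $\cL$ be the
adjoint of the one-step dilation. Testing a quasi-mode with eigenvalue $z$ against Schwartz
functions $\phi$ on $E_u$ gives a seminorm $\mu$ such that
\[
\mu(\cL\phi)=|z|\,\mu(\phi).
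\]
If the moments of $\phi$ of order $<k$ vanish, then $\cL^n\phi$ is at most of size
$(r_k^+)^n$, by Taylor's formula. So when $|z|>r_k^+$, the seminorm sees only these moments.
Under $\cL^{-n}$ they are at most of size $(r_{k-1}^-)^{-n}$. So $\mu=0$ if also
$|z|<r_{k-1}^-$. But then the quasi-mode escapes to high frequencies, where $F$ has norm
at most $\theta_r<|z|$.

Throughout, $C$ and $c'$ are positive constants independent of $N$, of the time $n$ and of
points of $M$. Constants $C_0$ are also independent of $r$ and $V$. We write
$\langle w\rangle=\max(1,|w|)$. Scalar products are linear in the first variable.

\subsection{Local charts at the scale $\sqrt\hbar$}

A \emph{frame} at $x$ is a symplectic isomorphism $\R^d_q\times\R^d_p\to T_xM$ that maps
the first factor isometrically onto $E_u(x)$ and the second onto $E_s(x)$. Continuous frames
exist locally. Two frames at $x$ differ by $\diag(O,O)$ with $O$ orthogonal, and our
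definitions will not depend on this choice. In frames,
\begin{equation}\label{block}
Df_x=\diag(A,{}^tA^{-1}),\qquad A=A_1(x),\quad\|A^{-1}\|\le1/\lambda .
\end{equation}
We write $w=(q,p)$ for vectors and $\xi=(\xi_q,\xi_p)$ for covectors, with
$|w|=\max(|q|,|p|)$ and $|\xi|=\max(|\xi_q|,|\xi_p|)$.

Fix a smooth metric $g$ compatible with $\omega$. It defines $\exp$ and $\dist$, and its
volume is $dx$. Fix $c>0$ much smaller than the injectivity radius. It will be
decreased once, in Proposition~\ref{p:LY}. Let $\chi_0(x,x')$ be a real, smooth, symmetric
cutoff, equal to $1$ near the diagonal and to $0$ where $\dist(x,x')\ge c$. Let
$\tau_{x,x'}$ be parallel transport in $L^{\otimes N}$ along the short geodesic from $x'$ to
$x$. For a section $u$ and $x'=\exp_x(\sqrt\hbar\,w)$, put
\[
u_x(w)=\chi_x(w)\,\tau_{x,x'}u(x'),\qquad
\chi_x(w)=\chi_0(x,x')\,|\det D\exp_x(\sqrt\hbar\,w)|,
\]
and extend $u_x$ by zero to $T_xM$. We regard $u_x$ as a scalar function by choosing a unit
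vector in the fibre at $x$.

In this radial trivialization, and in the variable $w$, the connection is $d+i\eta_x$ with
\begin{equation}\label{eta}
\eta_x(w)=\int_0^1(\exp_x^*\omega)_{t\sqrt\hbar w}(w,\cdot)\,t\,dt .
\end{equation}
Hence $|\eta_x(w)|\le C|w|$, and all derivatives of $\eta_x$ of positive order are uniformly
bounded. On bounded sets, $\eta_x\to\frac12\omega(w,dw)$ in $C^\infty$ as $\hbar\to0$.

\begin{lem}\label{l:chart}\textbf{``Change of chart''.}
Let $(\Phi,\hat\Phi)$ be $(f,F)$, or $(\mathrm{id},\mathrm{Id})$ with $V=0$. Suppose that
$\Phi(x_1)=\exp_x(\sqrt\hbar\,w_1)$ is within $2c$ of $x$, and put
\[
\kappa(w)=\hbar^{-1/2}\exp_x^{-1}\Phi\big(\exp_{x_1}(\sqrt\hbar\,w)\big).
\]
Identify the fibres at $x_1$ and $x$ by the lift of $\Phi$ followed by
$\tau_{x,\Phi(x_1)}$. Fix $R$. For small $\hbar$ there is a function $\sigma$,
independent of $u$, such that
\[
(\hat\Phi u)_x(\kappa(w))=\sigma(w)\,u_{x_1}(w)\qquad\text{for }|w|\le R .
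\]
On this ball the following holds, uniformly in $x$ and $x_1$.
\begin{enumerate}
\item $|\partial^\alpha(\kappa-w_1)|\le C_\alpha$, \ $|\sigma|\le C_0\max e^V$ and
$|\partial^\alpha\sigma|\le C_\alpha\langle w_1\rangle^{|\alpha|}$.
\item Let $B$ be $D\Phi_{x_1}$ followed by Levi-Civita transport to $T_xM$. If
$|w_1|\le R$, then in $C^\infty$, as $\hbar\to0$,
\[
\kappa(w)=w_1+Bw+o(1),\qquad\sigma(w)=e^{V(x)}e^{-\frac i2\omega(w_1,Bw)}+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The radial unit section at $x_1$ is parallel along rays. Its image under the lift of $\Phi$
is therefore parallel along the curve $t\mapsto\kappa(tw)$, $0\le t\le1$. Expressing it in
the radial trivialization at $x$ gives
\[
\sigma(w)=e^{V(\exp_x(\sqrt\hbar\kappa(w)))}\,\frac{\chi_x(\kappa(w))}{\chi_{x_1}(w)}\,
\exp\Big(-i\int_{\kappa([0,w])}\eta_x\Big).
\]
The claims on $\kappa$ are Taylor's formula for $\exp_x^{-1}\circ\,\Phi\circ\exp_{x_1}$.
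The claims on $\sigma$ then follow from the properties of $\eta_x$, since
$\omega(w_1+tBw,Bw)=\omega(w_1,Bw)$.
\end{proof}

\subsection{The linear model}

We recall the Schr\"odinger representation, see \cite[Ch.~1]{Fo}. For
$a\in\mathcal S(\R^{2d})$ let $\rho(a)$ be the operator on $L^2(\R^d)$ given by
\begin{equation}\label{rho}
\rho(a)v(y)=\int a(q,p)\,e^{ip\cdot(y+q/2)}\,v(y+q)\,dq\,dp .
\end{equation}
Its kernel is $\int a(y'-y,p)e^{ip\cdot(y+y')/2}dp$. So $\rho$ is a topological isomorphism
from $\mathcal S(\R^{2d})$ onto the operators with kernel in the Schwartz class. Changes of
variables give
\begin{gather*}
\rho(a)\rho(b)=\rho(a\#b),\qquad
(a\#b)(w)=\int a(w_1)\,b(w-w_1)\,e^{\frac i2\omega(w_1,w)}\,dw_1,\\
\rho(a)^*=\rho(a^*),\quad a^*(w)=\overline{a(-w)},\qquad\quad\Tr\rho(a)=(2\pi)^da(0).
\end{gather*}
With the unitary operator $U_Av=|\det A|^{-1/2}\,v\circ A^{-1}$, they also give
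\begin{equation}\label{meta}
\rho\big(a\circ\diag(A,{}^tA^{-1})\big)=U_A^*\,\rho(a)\,U_A .
\end{equation}
Through frames, a function $a\in\mathcal S(T_xM)$ acts in this way on $L^2(E_u(x))$. We write
$\gamma\otimes\phi$ for the operator $v\mapsto\langle v,\phi\rangle\gamma$, and also for the
corresponding function $a$.

Let $G_x(w)=(2\pi)^{-d}e^{-g_x(w,w)/4}$. If $g_x$ is the standard metric, the kernel of
$\rho(G_x)$ is $\pi^{-d/2}e^{-(|y|^2+|y'|^2)/2}$, so $G_x\#G_x=G_x$. This identity involves
only $\omega$ and $g_x$, so it holds for every compatible metric. Thus $\rho(G_x)$ is an
orthogonal projector of trace one, with a Gaussian kernel. Hence
\[
G_x=\gamma_x\otimes\gamma_x,
\]
where $\gamma_x$ is a centred complex Gaussian of norm one. We normalize it by
$\gamma_x(0)>0$. Note that $\int\gamma_x\neq0$. Put
$\gamma_{x,\xi}(y)=e^{i\xi_q\cdot y}\gamma_x(y-\xi_p)$. The formula for the kernel and
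Plancherel's theorem give
\begin{equation}\label{coherent}
e^{-i\xi\cdot w}G_x=\gamma_{x,\xi}\otimes\gamma_{x,\xi},\qquad
\phi=(2\pi)^{-d}\int\langle\phi,\gamma_{x,\xi}\rangle\,\gamma_{x,\xi}\,d\xi .
\end{equation}

\section{The anisotropic Sobolev spaces. Proof of Theorem \ref{t:discrete}}\label{s:space}

\subsection{Definition of the spaces}

\begin{defn}
Let $W(\xi)=\langle\xi\rangle^{r}$ if $|\xi_q|\ge|\xi_p|$, and
$W(\xi)=\langle\xi\rangle^{-r}$ otherwise. Let $\tilde u(x,\cdot)$ be the Fourier transform
of $G_xu_x$. We define a norm and a weak norm by
\[
\|u\|^2=\int_{T^*M}W(\xi)^2|\tilde u(x,\xi)|^2\,dx\,d\xi,\qquad
\|u\|_{\rm w}^2=\int_{T^*M}\langle\xi\rangle^{-2r-2}|\tilde u(x,\xi)|^2\,dx\,d\xi .
\]
The space $\cH^r_N$ is the completion of $C^\infty_N(P)$ for $\|\cdot\|$.
\end{defn}

By normalizing a bump function of $\dist(x,\cdot)/\sqrt\hbar$, we get a partition of unity
\begin{equation}\label{partition}
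1=\hbar^{-d}\int_M\psi_x\,dx .
\end{equation}
In the chart at $x$, the function $\psi_x$ is supported in $|w|<1$ and has uniformly bounded
derivatives.

\begin{proof}[Proof of \eqref{sandwich}]
Since $\eta_x$ and its derivatives grow at most linearly,
\[
\|G_xu_x\|_{H^r}^2\le C\hbar^{-d}\int_Me^{-c'\dist(x,x')^2/\hbar}
\sum_{j\le r}|(\sqrt\hbar\nabla)^ju(x')|^2\,dx' .
\]
Therefore $\int_M\|G_xu_x\|_{H^r}^2dx\le C\|u\|_{H^r_N}^2$. This gives the upper bound, because
$W\le\langle\xi\rangle^r$. Next,
\[
\hbar^{-d}\,|\langle\psi_xu,v\rangle|
=\Big|\int\frac{\psi_x}{G_x^2\chi_x}\,G_xu_x\,\overline{G_xv_x}\,dw\Big|
\le C\|G_xu_x\|_{H^{-r}}\|G_xv_x\|_{H^r}.
\]
Integrating in $x$ and using $W\ge\langle\xi\rangle^{-r}$, we get
$|\langle u,v\rangle|\le C\|u\|\,\|v\|_{H^r_N}$. This is the lower bound.
\end{proof}

The completion embeds injectively in $H^{-r}_N$, since each $\tilde u(x,\xi)$ is a
continuous function of the distribution $u$.

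\subsection{The high frequency estimate}

Fix $1<\lambda_1<\lambda$ and $\delta>0$ with $\lambda-2\delta\ge\lambda_1$ and
$\lambda^{-1}+2\delta\le\lambda_1^{-1}$.

\begin{lem}\label{l:cone}
Let $\kappa$ be a diffeomorphism from the unit ball of $\R^{2d}$ onto its image, with
bounded derivatives. Suppose that $\|{}^tD\kappa-{}^tB\|\le\delta$ on the ball, for a matrix
$B=\diag(A,{}^tA^{-1})$ with $\|A^{-1}\|\le1/\lambda$. Let $\sigma$ be smooth with compact
support in the ball, and put $Sv=(\sigma v)\circ\kappa^{-1}$. Then for $v\in\mathcal S(\R^{2d})$,
\[
\|W\widehat{Sv}\|_{L^2}\le\lambda_1^{-r}\|S\|_{L^2\to L^2}\|W\hat v\|_{L^2}
+C\|\sigma\|_{C^m}\|\langle\xi\rangle^{-r-1}\hat v\|_{L^2}.
\]
Here $m$ and $C$ depend only on $r$, $d$, $\lambda_1$, $\delta$ and the bounds on the
derivatives of $\kappa$ of positive order.
\end{lem}

\begin{proof}
On the Fourier side, $S$ becomes the operator $\hat S$ with kernel
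\[
k(\xi',\xi)=(2\pi)^{-2d}\int e^{i(\xi\cdot w-\xi'\cdot\kappa(w))}\sigma\,|\det D\kappa|\,dw .
\]
Put $s=\log\big(\lambda_1^rW(\xi')/W(\xi)\big)$. We claim that $s\le0$ whenever
$|\xi'|\ge\lambda_1$ and $|\xi-{}^tB\xi'|\le2\delta|\xi'|$. Indeed, we then have
$|\xi_p|\le|\xi'|/\lambda_1$.
\begin{itemize}
\item If $|\xi'_q|\ge|\xi'_p|$, then $|\xi_q|\ge\lambda_1|\xi'|$, so
$W(\xi)=|\xi_q|^r\ge\lambda_1^rW(\xi')$.
\item If $|\xi'_q|<|\xi'_p|$, then
$W(\xi)\ge\langle\xi_p\rangle^{-r}\ge\lambda_1^r|\xi'|^{-r}=\lambda_1^rW(\xi')$.
\end{itemize}
So where $s>0$, either $|\xi'|<\lambda_1$ or $|\xi-{}^tD\kappa\,\xi'|\ge\delta|\xi'|$ on the
ball. In both cases the gradient of the phase has size at least $c'(|\xi|+|\xi'|)-C$.
Integration by parts gives, for every $m$,
\begin{equation}\label{nonstat}
|k(\xi',\xi)|\le C_m\|\sigma\|_{C^m}(1+|\xi|+|\xi'|)^{-m}\qquad\text{where }s>0 .
\end{equation}

The kernel of $W\hat SW^{-1}$ is $\lambda_1^{-r}e^sk$. Split $e^s=e^{-|s|}+(e^s-e^{-|s|})$.
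The second term vanishes for $s\le0$ and is polynomially bounded in $(\xi,\xi')$. By
\eqref{nonstat} it produces the last term of the estimate. For the first term we use the
classical formula
\[
e^{-|s|}=\int_\R e^{ist}\,\frac{dt}{\pi(1+t^2)} .
\]
It shows that $e^{-|s|}k$ is the kernel of an average of the operators
$\lambda_1^{irt}W^{it}\hat SW^{-it}$. Each of them has norm $\|S\|_{L^2\to L^2}$.
\end{proof}

\begin{prop}\label{p:LY}\textbf{``Uniform Lasota--Yorke inequality''.}
If $c$ is small and $N\ge N_0$, then
\begin{equation}\label{LY}
\|Fu\|\le\theta_r\|u\|+C\|u\|_{\rm w},\qquad\theta_r=C_0\lambda_1^{-r}\max e^V .
\end{equation}
\end{prop}

\begin{proof}
Decompose $u$ by \eqref{partition} and apply Lemma~\ref{l:chart} with $R=1$:
\[
G_x(Fu)_x=\hbar^{-d}\int S_{x,x_1}(G_{x_1}u_{x_1})\,dx_1,\qquad
S_{x,x_1}v=(\sigma'v)\circ\kappa^{-1},\quad
\sigma'=\sigma\,\psi_{x_1}\frac{G_x\circ\kappa}{G_{x_1}} .
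\]
Only points with $\dist(x,f(x_1))\le2c$ contribute. When $x=f(x_1)$ and $w=0$, the matrix
$D\kappa(w)$ has the form \eqref{block} in any frames. By continuity of the splitting and
compactness, the hypothesis of Lemma~\ref{l:cone} therefore holds if $c$ and $\hbar$ are
small, independently of $r$ and $V$. By Lemma~\ref{l:chart}(1) and the Gaussian decay of $G_x$,
\[
\|S_{x,x_1}\|_{L^2\to L^2}\le C_0\,(\max e^V)\,e^{-c'|w_1|^2},\qquad
\|\sigma'\|_{C^m}\le Ce^{-c'|w_1|^2},
\]
with $c'$ independent of $r$ and $V$. Apply Lemma~\ref{l:cone} under the integral.
Since $|w_1|$ is comparable to $\dist(x,f(x_1))/\sqrt\hbar$ and $f$ preserves volume,
Schur's test shows that the kernel $\hbar^{-d}e^{-c'|w_1|^2}$ has norm at most $C_0$ on
$L^2(M)$. This gives \eqref{LY}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:discrete}]
Since $\|u\|_{\rm w}\le\|u\|$, the operator $F$ is uniformly bounded. For fixed $N$, the weak
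norm is bounded by a multiple of the $H^{-r-1}(M)$ norm, and $\cH^r_N$ embeds in $H^{-r}(M)$.
So the weak norm is compact on $\cH^r_N$ by Rellich's theorem. By \eqref{LY},
\[
(|z|-\theta_r)\|u\|\le\|(z-F)u\|+C\|u\|_{\rm w}.
\]
Hence $z-F$ is semi-Fredholm on the connected set $|z|>\theta_r$. It is invertible for large
$z$, so its index is zero, and the analytic Fredholm theorem gives discreteness.

Smooth sections are dense in $\cH^r_N$ and separate its points. The eigenvalues and their
multiplicities are therefore determined by the poles and residues of the continuations of
$\sum_{n\ge0}z^{-n-1}\langle F^nu,v\rangle$, for smooth $u$ and $v$. These do not involve the
space, so the eigenvalues are the usual resonances.
\end{proof}

\section{The seminorm attached to a sequence of sections}\label{s:semi}

\subsection{Semiclassical calculus}

\begin{defn}
A \emph{symbol} is a continuous family $x\mapsto a_x\in\mathcal S(T_xM)$. A \emph{test vector}
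is a continuous family $x\mapsto\phi_x\in\mathcal S(E_u(x))$. Both are independent of $N$.
We put
\[
\Op(a)u(x)=\int a_x(w)\,u_x(w)\,dw
=\hbar^{-d}\int_Ma_x\Big(\frac{\exp_x^{-1}x'}{\sqrt\hbar}\Big)\chi_0(x,x')\,
\tau_{x,x'}u(x')\,dx' .
\]
\end{defn}

For example, $G$ is a symbol and $\gamma$ is a test vector. Let $m=r+2d+1$, and let $\|a\|_m$ be
the supremum of $\langle w\rangle^m|\partial^\alpha a_x(w)|$ over $x$, $w$ and $|\alpha|\le m$.

\begin{lem}\label{l:calc}\textbf{``Boundedness, composition, adjoint, Egorov formula''.}
For any measurable family $a$, possibly depending on $N$,
\begin{equation}\label{bounded}
\|\Op(a)\|_{H_N^{-r}\to L^2}=\|\Op(a)^*\|_{L^2\to H^r_N}\le C\|a\|_m .
\end{equation}
For symbols $a$ and $b$ the following holds in operator norm, as $N\to\infty$.
\begin{enumerate}
\item $\Op(a)\Op(b)=\Op(a\#b)+o(1)$, from $H_N^{-r}$ to $L^2$.
\item $\Op(a)^*=\Op(a^*)+o(1)$, on $L^2$.
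\item $\Op(a)F=F\Op(a')+o(1)$, from $\cH^r_N$ to $L^2$, where $a'_x=a_{f(x)}\circ Df_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $(\sqrt\hbar\nabla)^j$, $j\le r$, to the kernel of $\Op(a)^*$ in the variable $x'$. In the
chart at $x$, each derivative costs at most a factor $C\langle w\rangle$, by \eqref{eta}. The
result is bounded by $C\|a\|_m\hbar^{-d}\langle\dist(x,x')/\sqrt\hbar\rangle^{-2d-1}$, and
Schur's test gives \eqref{bounded}.

By \eqref{bounded} and density, we may assume in 1--3 that the symbols are supported in a
fixed ball. All limits below are uniform in $x$.

For 1, use Lemma~\ref{l:chart} with $\Phi=\mathrm{id}$ and $x_1=\exp_x(\sqrt\hbar\,w_1)$:
\[
\Op(a)\Op(b)u(x)=\iint a_x(w_1)\chi_x(w_1)\,b_{x_1}(w)\,\sigma(w)^{-1}\,
u_x(\kappa(w))\,dw\,dw_1 .
\]
Taking $\kappa(w)$ as the new variable, we write this as $\Op(e^\hbar)u(x)$, with $e^\hbar$
supported in a fixed ball. By Lemma~\ref{l:chart}(2) and the continuity of $x\mapsto b_x$,
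the family $e^\hbar$ tends to $a\#b$ in $C^m$. Now apply \eqref{bounded}.

For 2, we have $\Op(a)^*=\Op(e^\hbar)$ with
$e^\hbar_x(w)=\overline{a_{x'}(\hbar^{-1/2}\exp_{x'}^{-1}x)}$ and $x'=\exp_x(\sqrt\hbar\,w)$.
This family is supported in a fixed ball and tends uniformly to $a^*$. Apply Schur's test.

For 3, use Lemma~\ref{l:chart} with $\Phi=f$ and $x=f(x_1)$. It gives $\Op(a)F=F\Op(e^\hbar)$
with $e^\hbar_{x_1}=e^{-V(x)}\sigma\,|\det D\kappa|\,a_x\circ\kappa$. This family is supported in
a fixed ball and tends to $a'$ in $C^m$. Apply \eqref{bounded} again.
\end{proof}

The next corollary says that the size of $\Op(\gamma'\otimes\phi)u$ does not depend on the
unit vector $\gamma'$. It replaces the tensor product decomposition of \cite{FT1}.

\begin{cor}\label{c:iso}
Let $\phi$ and $\gamma'$ be test vectors with $\|\gamma'_x\|_{L^2}=1$ for all $x$. Then
\[
\|\Op(\gamma'\otimes\phi)u\|_{L^2}=\|\Op(\gamma\otimes\phi)u\|_{L^2}+o(1)\|u\| .
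\]
\end{cor}

\begin{proof}
Let $K=\Op(\gamma\otimes\gamma')$, which is uniformly bounded on $L^2$. Lemma~\ref{l:calc} gives
$KK^*K=K+o(1)$. Since $\|KK^*K\|=\|K\|^3$, we get $\|K\|\le1+o(1)$. Also
$\Op(\gamma\otimes\phi)=K\Op(\gamma'\otimes\phi)+o(1)$. This proves one inequality. For the
other, exchange $\gamma$ and $\gamma'$.
\end{proof}

\subsection{The main proposition}

\begin{defn}
Let $\bu=(u_N)$ be a bounded sequence, with $u_N\in\cH^r_N$ and $N$ in an infinite set. For a
test vector $\phi$ we put
\[
|\bu|=\limsup_{N\to\infty}\|u_N\|,\qquad
\mu_\bu(\phi)=\limsup_{N\to\infty}\|\Op(\gamma\otimes\phi)u_N\|_{L^2}.
\]
\end{defn}

This is a seminorm in $\phi$, and $\mu_\bu(\beta\phi)\le(\sup|\beta|)\,\mu_\bu(\phi)$ for
$\beta\in C(M)$. By \eqref{bounded}, it is at most $|\bu|$ times a Schwartz seminorm of $\phi$.

We define a bijection $\cL$ of the space of test vectors, and a norm on this space, by
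\[
(\cL\phi)_x=e^{V(f(x))}\,U_{A_1(x)}^*\phi_{f(x)},\qquad
\|\phi\|_*^2=\sup_{x\in M}\int W(\xi)^{-2}|\langle\gamma_{x,\xi},\phi_x\rangle|^2\,d\xi .
\]
The norm $\|\phi\|_*$ is bounded by a Schwartz seminorm, because
$\langle\gamma_{x,\xi},\phi_x\rangle$ decays rapidly in $\xi$.

\begin{prop}\label{p:main}
For every bounded sequence $\bu$ and every test vector $\phi$:
\begin{enumerate}
\item $\mu_{F\bu}(\phi)=\mu_\bu(\cL\phi)$.
\item $\mu_\bu(\phi)\le\|\phi\|_*\,|\bu|$.
\item If $\mu_\bu$ vanishes identically, then $|F^n\bu|\le\theta_r^n|\bu|$ for all $n\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\gamma'_x=U_{A_1(x)}^*\gamma_{f(x)}$, which has norm one. Since $f$ preserves volume,
$\|Fv\|_{L^2}=\|e^{V\circ f}v\|_{L^2}$. So Lemma~\ref{l:calc}(3) and \eqref{meta} give
\[
\|\Op(\gamma\otimes\phi)Fu_N\|_{L^2}=\|\Op(\gamma'\otimes\cL\phi)u_N\|_{L^2}+o(1).
\]
Claim 1 follows from Corollary~\ref{c:iso}.

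Choose finitely many real continuous functions $\beta_\ell$ with $\sum\beta_\ell^2=1$, each
supported in an open set that carries a continuous frame. For $\nu=(\ell,\xi)$ with
$\xi\in\R^{2d}$, define the test vector $(\gamma_\nu)_x=\beta_\ell(x)\gamma_{x,\xi}$ using this
frame. Let $d\nu$ denote summation in $\ell$ and integration in $\xi$. Take a continuous
covector field $\xi(x)$ on $M$ that equals $\xi$ on the support of $\beta_\ell$, and now put
$\gamma'_x=\gamma_{x,\xi(x)}$. By \eqref{coherent},
\[
\beta_\ell\,\tilde u(\cdot,\xi)=\Op(\gamma'\otimes\gamma_\nu)u .
\]
Corollary~\ref{c:iso} and bounded convergence give, for each fixed $\Lambda$,
\begin{equation}\label{low}
\int_{|\xi|\le\Lambda}W^2\,\|\Op(\gamma\otimes\gamma_\nu)u_N\|_{L^2}^2\,d\nu
=\int_{|\xi|\le\Lambda}W^2|\tilde u_N|^2\,dx\,d\xi+o(1).
\end{equation}

For claim 2, put
$\phi^\Lambda=(2\pi)^{-d}\int_{|\xi|\le\Lambda}\langle\phi,\gamma_\nu\rangle\gamma_\nu\,d\nu$,
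where the scalar product is a function of $x$. By the Cauchy--Schwarz inequality,
\[
|\Op(\gamma\otimes\phi^\Lambda)u(x)|^2\le\|\phi\|_*^2
\int_{|\xi|\le\Lambda}W^2\,|\Op(\gamma\otimes\gamma_\nu)u(x)|^2\,d\nu .
\]
Integrating in $x$ and using \eqref{low}, we get $\mu_\bu(\phi^\Lambda)\le\|\phi\|_*|\bu|$. As
$\Lambda\to\infty$, we have $\phi^\Lambda\to\phi$ in the Schwartz topology, uniformly in $x$.
This follows from \eqref{coherent} and the rapid decay of the coefficients. Claim 2 follows.

For claim 3, suppose that $\mu_\bu=0$. The left side of \eqref{low} tends to zero by bounded
convergence. Since $\langle\xi\rangle^{-r-1}\le W/\langle\xi\rangle$, we get
$\limsup\|u_N\|_{\rm w}\le|\bu|/\Lambda$ for every $\Lambda$. So $\|u_N\|_{\rm w}\to0$, and
\eqref{LY} gives $|F\bu|\le\theta_r|\bu|$. By claim 1 we also have $\mu_{F\bu}=0$, so we can
iterate.
\end{proof}

\section{Proof of Theorem \ref{t:band}, parts 1 and 2. The gaps}\label{s:gap}

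\subsection{Moments of test vectors}

Iterating the definition of $\cL$ gives
\begin{equation}\label{Ln}
\langle v,(\cL^n\phi)_x\rangle=J_n(x)\,\langle v\circ A_n(x)^{-1},\phi_{f^n(x)}\rangle,\qquad
J_n=e^{\sum_{j=1}^nV\circ f^j}\,|\det A_n|^{-1/2}.
\end{equation}
The function $\log J_n-D_n=V_0\circ f^n-V_0$ is bounded, so $J_n$ may replace $e^{D_n}$ in
\eqref{radii}. We measure the moments of order $<k$ by
\[
[\phi]_k=\sup_{x,Q}|\langle Q,\phi_x\rangle| .
\]
Here $Q$ runs over the polynomials on $E_u(x)$ of degree $<k$ that are bounded by $1$ on the
unit ball. In particular $[\phi]_0=0$.

\begin{lem}\label{l:moments}
Let $\phi$ be a test vector.
\begin{enumerate}
\item If $[\phi]_k=0$ and $r>k+d/2$, then
$\limsup_{n\to\infty}\|\cL^n\phi\|_*^{1/n}\le r_k^+$.
\item If $k\ge1$, then $\limsup_{n\to\infty}[\cL^{-n}\phi]_k^{1/n}\le1/r_{k-1}^-$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, take $v=\gamma_{x,\xi}$ in \eqref{Ln}. Since $[\phi]_k=0$, we may subtract from $v$ its
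Taylor polynomial of degree $<k$ at the origin. As $|A_n^{-1}y|\le|y|$, the remainder at the
point $A_n^{-1}y$ is bounded, for any $l$, by
\[
C|A_n^{-1}y|^k\sup_{|y'|\le|y|}|\partial^k\gamma_{x,\xi}(y')|
\le C_l\,\|A_n^{-1}\|^k\,\langle y\rangle^{k+l}\,\langle\xi_q\rangle^k\langle\xi_p\rangle^{-l}.
\]
Integrating against $\phi$ gives
\[
|\langle\gamma_{x,\xi},(\cL^n\phi)_x\rangle|\le C_{l,\phi}\,J_n\|A_n^{-1}\|^k\,
\langle\xi_q\rangle^k\langle\xi_p\rangle^{-l}.
\]
Now $W^{-1}\le\langle\xi_q\rangle^{-r}\langle\xi_p\rangle^{2r}$. Taking $l>2r+d/2$, we obtain
$\|\cL^n\phi\|_*\le C\sup_MJ_n\|A_n^{-1}\|^k$.

For 2, apply \eqref{Ln} to $\cL^{-n}\phi$ with $v=Q\circ A_n(x)$:
\[
\langle Q,(\cL^{-n}\phi)_{f^n(x)}\rangle=J_n(x)^{-1}\langle Q\circ A_n(x),\phi_x\rangle .
\]
Hence $[\cL^{-n}\phi]_k\le C[\phi]_k\,\sup_MJ_n^{-1}\|A_n\|^{k-1}$.
\end{proof}

\subsection{The resolvent estimate}

Put $r_{-1}^-=+\infty$. Let $Z$ be the set of $z$ such that
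$r_k^++\varepsilon<|z|<r_{k-1}^--\varepsilon$ for some $k\ge0$. Only finitely many $k$ occur,
since $r_k^-\to0$. Choose $r$ so that $\theta_r<\varepsilon$, and so that $r>k+d/2$ for all
these $k$. We claim that there is $C_\varepsilon$ such that, for large $N$,
\begin{equation}\label{apriori}
\|u\|\le C_\varepsilon\|(z-F)u\|\qquad(z\in Z,\ u\in\cH^r_N).
\end{equation}

Suppose not. Then along a sequence $N\to\infty$ there are $z_N\in Z$ and $u_N$ with $\|u_N\|=1$
and $\|(z_N-F)u_N\|\to0$. The $z_N$ are bounded, because $F$ is uniformly bounded. Passing to a
subsequence, we may assume that $z_N\to z$, where $|z|>\theta_r$ and
\[
r_k^+<|z|<r_{k-1}^-
\]
for one of our values of $k$. Write $\mu=\mu_\bu$. Since $\|Fu_N-zu_N\|\to0$,
Proposition~\ref{p:main}(1) gives
\begin{equation}\label{eigen}
\mu(\cL^n\phi)=|z|^n\mu(\phi)\qquad(n\in\mathbb Z).
\end{equation}

If $[\phi]_k=0$, then Proposition~\ref{p:main}(2) and Lemma~\ref{l:moments}(1) give
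\[
\mu(\phi)\le|z|^{-n}\|\cL^n\phi\|_*\longrightarrow0 .
\]
For $k=0$ this already shows that $\mu=0$. Let $k\ge1$. For any $\phi$ there is a unique family
of polynomials $Q_x$ of degree $<k$ such that $\phi'_x=Q_x(y)e^{-|y|^2}$ has the same moments of
order $<k$ as $\phi_x$. Indeed, the Gram matrix of the monomials for the weight $e^{-|y|^2}$ is
invertible. Then $\phi'$ is a test vector and $\mu(\phi-\phi')=0$, so
\[
\mu(\phi)=\mu(\phi')\le\|\phi'\|_*\le C[\phi]_k,
\]
with $C$ independent of $\phi$. Apply this bound to $\cL^{-n}\phi$. By \eqref{eigen} and
Lemma~\ref{l:moments}(2),
\[
\mu(\phi)\le C|z|^n[\cL^{-n}\phi]_k\longrightarrow0 .
\]
So $\mu=0$ in all cases. Proposition~\ref{p:main}(3) now gives $|z|=|F\bu|\le\theta_r$, a
contradiction. This proves \eqref{apriori}.

For $z\in Z$ the operator $z-F$ has index zero. By \eqref{apriori} it is invertible, with
inverse of norm at most $C_\varepsilon$. This is part 2.

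For part 1, let $z$ lie outside all the enlarged annuli. For each $k$, either
$|z|>r_k^++\varepsilon$ or $|z|<r_k^--\varepsilon$, and the second alternative fails for large
$k$. Taking the least $k$ for which the first holds, we see that $z\in Z$. So $z$ is not a
resonance. \qed

\section{Proof of Theorem \ref{t:band}, part 3. The Weyl law}\label{s:weyl}

\subsection{The Gaussian kernel}

The operator $\cP=\Op(G)=\Op(\gamma\otimes\gamma)$ has the smooth kernel
\[
N^d\,\chi_0(x,x')\,e^{-\dist(x,x')^2/4\hbar}\,\tau_{x,x'} .
\]
It is therefore compact and self-adjoint on $L^2$. By \eqref{bounded} and \eqref{sandwich}, it is
uniformly bounded from $L^2$ to $\cH^r_N$. Let $\cQ_N\subset C_N^\infty(P)$ be the sum of its
eigenspaces for eigenvalues of modulus $>1/2$.

\begin{lem}\label{l:dim}
$\dim\cQ_N=N^d\Vol_\omega(M)+O(N^{d-1})$.
\end{lem}

\begin{proof}
Let $j\in\{2,3,4\}$. In the integral for the kernel $\cP^j(x,x)$, write the intermediate points
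as $\exp_xX_1,\dots,\exp_xX_{j-1}$. This gives
\[
\cP^j(x,x)=N^{jd}\int b(X)\,e^{-\Psi(X)/\hbar}\,dX,
\]
where $b$ is smooth and compactly supported, with $b(0)=1$. The real part of $\Psi$ is a quarter
of the sum of the squared sides of the closed geodesic polygon through $x$ and these points. The
imaginary part is its signed symplectic area. So $\Psi$ is smooth and independent of $\hbar$,
with $\Psi=O(|X|^2)$ and $\operatorname{Re}\Psi\ge c'|X|^2$.

We apply Laplace's method: put $X=\sqrt\hbar\,w$ and expand in $\sqrt\hbar$. The term of relative
order $\sqrt\hbar$ is odd in $w$, so its integral vanishes. The leading term depends only on the
quadratic part of $\Psi$, so it is the same as on the flat space $T_xM$, namely
\[
\hbar^{-d}(G_x\#\cdots\#G_x)(0)=\hbar^{-d}G_x(0)=N^d .
\]
The expansion is uniform in $x$. Hence $\Tr\cP^j=N^d\Vol_\omega(M)+O(N^{d-1})$, and in particular
$\Tr(\cP-\cP^2)^2=O(N^{d-1})$. Finally,
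\[
\big|\mathbf 1_{|s|>1/2}-(3s^2-2s^3)\big|\le C(s-s^2)^2\qquad(s\in\R).
\]
Summing over the eigenvalues of $\cP$ gives $\dim\cQ_N=\Tr(3\cP^2-2\cP^3)+O(N^{d-1})$.
\end{proof}

\subsection{Comparison with the external band}

Fix $t$ with $r_1^+<t<r_0^--\varepsilon$. We apply parts 1 and 2 with a smaller
$\varepsilon$, so that the circle $|z|=t$ lies in the gap. The number of resonances does not
depend on $r$, so we may take $r$ as large as this requires. In particular $\theta_r<t$ and
$r>1+d/2$. For large $N$, the resonances to be counted are exactly those with $|z|>t$.

Let $\cH^r_N=E^+_N\oplus E^-_N$ be the spectral decomposition of $F$ for $|z|>t$ and $|z|<t$.
Integrating $z^{\pm n}(z-F)^{-1}$ over the circle and using part 2, we get for $n\ge1$
\begin{equation}\label{dich}
\|F^nu\|\le Ct^n\|u\|\quad(u\in E_N^-),\qquad
\|F^{-n}u\|\le Ct^{-n}\|u\|\quad(u\in E_N^+).
\end{equation}
In view of Lemma~\ref{l:dim}, the next proposition completes the proof of Theorem~\ref{t:band}.

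\begin{prop}
For large $N$, we have $\dim E_N^+=\dim\cQ_N$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Suppose that $\dim E_N^+>\dim\cQ_N$ for infinitely many $N$. For these $N$
there is $u_N\in E^+_N$ with $\|u_N\|=1$ and $\langle u_N,v\rangle_{L^2}=0$ for all $v\in\cQ_N$.
The pairing makes sense because $v$ is smooth. Then $\cP u_N\in L^2$ is orthogonal to $\cQ_N$.
By Lemma~\ref{l:calc}(1),
\[
\|\cP u_N\|_{L^2}\le\|\cP^2u_N\|_{L^2}+o(1)\le\tfrac12\|\cP u_N\|_{L^2}+o(1).
\]
Thus $\mu_\bu(\gamma)=0$. If $[\phi]_1=0$, then Proposition~\ref{p:main}, \eqref{dich} and
Lemma~\ref{l:moments}(1) give
\[
\mu_\bu(\phi)=\mu_{F^{-n}\bu}(\cL^n\phi)\le Ct^{-n}\|\cL^n\phi\|_*\longrightarrow0 .
\]
Since $\int\gamma_x\ne0$, every test vector is a sum $\beta\gamma+\phi$ with $\beta\in C(M)$ and
$[\phi]_1=0$. So $\mu_\bu=0$, and Proposition~\ref{p:main}(3) gives $|F^n\bu|\le\theta_r^n$. On
the other hand, \eqref{dich} gives $|F^n\bu|\ge t^n/C$. This is a contradiction for large $n$.

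\emph{Lower bound.} Suppose that $\dim E_N^+<\dim\cQ_N$ for infinitely many $N$. For these $N$
there is $u_N\in\cQ_N\cap E_N^-$ with $\|u_N\|_{L^2}=1$. We can write $u_N=\cP v_N$ with
$\|v_N\|_{L^2}\le2$, so the sequence $\bu$ is bounded in $\cH^r_N$. We have
$(\gamma\otimes\phi)(\gamma\otimes\gamma)=\langle\gamma,\phi\rangle\,\gamma\otimes\gamma$, so
Lemma~\ref{l:calc}(1), applied to $v_N$, gives
\[
\Op(\gamma\otimes\phi)u_N=\langle\gamma,\phi\rangle\,u_N+o(1)\quad\text{in }L^2 .
\]
Hence $\mu_\bu(\phi)\ge\inf_x|\langle\gamma_x,\phi_x\rangle|$ for every test vector $\phi$. Take
$\phi=\cL^n\gamma$. By \eqref{Ln} and dominated convergence,
\[
\langle\gamma_x,(\cL^n\gamma)_x\rangle
=J_n(x)\Big(\gamma_x(0)\int\overline{\gamma_{f^n(x)}}+o(1)\Big)\qquad(n\to\infty),
\]
uniformly in $x$. Both $\gamma_x(0)$ and $|\int\gamma_x|$ are bounded below on $M$. For large
$n$ we therefore have
\[
c'\inf_MJ_n\le\mu_\bu(\cL^n\gamma)=\mu_{F^n\bu}(\gamma)\le Ct^n,
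\]
where the last step uses \eqref{dich}. This gives $r_0^-\le t$, a contradiction.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BT} V.~Baladi and M.~Tsujii, \emph{Anisotropic H\"older and Sobolev spaces for
hyperbolic diffeomorphisms}, Ann. Inst. Fourier 57 (2007); arXiv:math/0505015.

\bibitem{CG} M.~Ceki\'c and C.~Guillarmou, \emph{First band of Ruelle resonances for contact
Anosov flows in dimension 3}, Comm. Math. Phys. 386 (2021); arXiv:2011.05959.

\bibitem{Ch1} L.~Charles, \emph{Quantization of compact symplectic manifolds}, J. Geom. Anal. 26
(2016); arXiv:1409.8507.

\bibitem{Ch2} L.~Charles, \emph{Landau levels on a compact manifold}, arXiv:2012.14190.

\bibitem{Dy} S.~Dyatlov, \emph{Spectral gaps for normally hyperbolic trapping}, Ann. Inst.
Fourier 66 (2016); arXiv:1403.6401.

\bibitem{Fa} F.~Faure, \emph{Prequantum chaos: resonances of the prequantum cat map}, J. Mod.
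Dyn. 1 (2007).

\bibitem{FT1} F.~Faure and M.~Tsujii, \emph{Prequantum transfer operator for symplectic Anosov
diffeomorphism}, Ast\'erisque 375 (2015); arXiv:1206.0282. Section numbers refer to the version
of May 2013.

\bibitem{FT2} F.~Faure and M.~Tsujii, \emph{Micro-local analysis of contact Anosov flows and band
structure of the Ruelle spectrum}, arXiv:2102.11196.

\bibitem{FK} C.~Fermanian Kammerer, \emph{Mesures semi-classiques 2-microlocales}, C. R. Acad.
Sci. Paris S\'er. I Math. 331 (2000).

\bibitem{Fo} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Annals of Mathematics
Studies 122, Princeton University Press, 1989.

\end{thebibliography}

\end{document}
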